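# A short proof of the Yau and Karp Liouville theorems for Dirichlet forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\ge0$ be subharmonic for a regular Dirichlet form without killing, let $1<p<\infty$, and let $\eta$ be a cut-off function. Expanding one square gives
$$\mathcal E\big((\eta-f^{1-p})_+\big)\le 2\int f^p\,d\Gamma(\eta).$$
The $L^p$ Liouville theorems of Yau and Karp type proved by Hua, Keller, Lenz and Schmidt follow by inserting explicit cut-offs. The argument also removes their extra integrability assumptions for $p>2$. An example shows that their assumption of finite jump size in Karp's theorem cannot be removed.

## 1. Results and earlier work

Let $\mathcal E$ be a regular Dirichlet form without killing on $L^2(X,m)$. Let $\rho$ be an intrinsic metric whose balls $B_r=\{x:\rho(x,o)\le r\}$ are precompact. Definitions are recalled in Section 2. "Constant" means constant $m$-almost everywhere.

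**Theorem A.** *Let $\mathcal E$ be irreducible, let $1<p<\infty$, and let $f\ge0$ be subharmonic. Put $V(r)=\int_{B_r}f^p\,dm$. Then $f$ is constant in each of the following cases.*

*(i) (Yau) $f\in L^p(m)$.*

*(ii) (Karp) $\rho$ has finite jump size and $\displaystyle\int_{r_0}^\infty \frac{r\,dr}{V(r)}=\infty$ for all $r_0>0$.*

### Previous results

On complete manifolds these statements are due to Yau [Y] and Karp [K]. Sturm [S] proved them for strongly local Dirichlet forms. Graphs were treated by Hua and Jost [HJ] and by Hua and Keller [HK]. Masamune and Uemura [MU] proved results of Yau type for certain nonlocal operators.

For general regular Dirichlet forms, the best previous result is that of Hua, Keller, Lenz and Schmidt [HKLS, Theorems 1.2 and 1.3]. The recent survey [KLS] cites it for this case, and I know of no other proof in this generality. It gives Theorem A for $p\le2$. For $p>2$ it needs more:

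- In (i), it assumes one of the following: $m$ is finite; $f\in L^q$ for some $q\in[2p-2,\infty]$; or the jump size is finite and $f\in L^{2p-2}_{\rm loc}$.
- In (ii), it assumes $f\in L^{2p-2}_{\rm loc}$.

That proof follows the classical scheme. It tests with $\eta^2((f\wedge n)\vee j^{-1})^{p-1}$ and estimates the local and jump terms separately by Leibniz rules. It then removes the two truncations to obtain a Caccioppoli inequality, which is where the extra integrability enters. Karp's theorem needs a second, refined inequality and an iteration over dyadic annuli.

### What is new

The proof below uses no Leibniz rule, no removal of truncations, no Caccioppoli inequality and no iteration. Lemma 1 replaces all of these, and treats the local and jump parts together for all $p$. It proves Theorem A without any of the extra assumptions above. The whole argument is in Section 3 and uses no result of [HKLS].

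The idea is easiest to see on a manifold. For $f>0$ subharmonic,
$$\operatorname{div}(f^p\nabla f^{1-p})=(1-p)\Delta f\le0 .$$
So $f^{1-p}$ is superharmonic for the weight $f^p$, and Karp's condition is the usual volume test for parabolicity with this weight.

Several ingredients are borrowed. Testing a superharmonic function $u$ with $(\eta-u)_+$ is classical potential theory. The cut-offs in case (ii) are modelled on the standard capacity estimate behind the volume test (see [G, §7]). The energy measure on $X\times X$ comes from Frank, Lenz and Wingert [FLW, §3.2].

Section 4 is not needed for Theorem A. It gives short proofs of the other two theorems of [HKLS], and a counterexample to (ii) with infinite jump size.

## 2. Definitions and standard facts

The setting is that of [HKLS]. The space $X$ is a locally compact separable metric space and $m$ is a Radon measure of full support. The Beurling–Deny formula reads
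$$\mathcal E(u)=\int_X d\Gamma^{(c)}(u)+\int_{x\ne y}(u(x)-u(y))^2\,dJ(x,y),$$
where $\Gamma^{(c)}$ is strongly local and $J$ is symmetric. We always use quasi-continuous versions of functions. The energy measures below do not depend on the version.

Let $\mathcal F=D(\mathcal E)^*_{\rm loc}$ be the space of $u\in D(\mathcal E)_{\rm loc}$ such that $\int_{K\times X}(u(x)-u(y))^2\,dJ<\infty$ for all compact $K$. It is a vector space containing $D(\mathcal E)$ and the constants. Its compactly supported elements belong to $D(\mathcal E)$ [FLW, §3.1].

**Energy measures.** For $u,v\in\mathcal F$, define $\mu_{u,v}$ on $X\times X$ by
$$\mu_{u,v}=\begin{cases}\Gamma^{(c)}(u,v)&\text{on the diagonal},\\ (u(x)-u(y))(v(x)-v(y))\,J&\text{off the diagonal}.\end{cases}$$
It is a finite signed measure on $(K\times X)\cup(X\times K)$ for each compact $K$. It is symmetric and bilinear in $u,v$, and invariant under $(x,y)\mapsto(y,x)$.

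The measure $\mu_u=\mu_{u,u}$ is nonnegative, and its marginal on $X$ is denoted by $\Gamma(u)$. For $u\in D(\mathcal E)$, its total mass is $\mathcal E(u)$.

If $\varphi\in D(\mathcal E)$ has compact support, then $\mu_{u,\varphi}$ is a finite signed measure on all of $X\times X$. A function $f\in\mathcal F$ is *subharmonic* if $\int d\mu_{f,\varphi}\le0$ for every such $\varphi\ge0$.

**Chain rule.** Let $\Phi\in C^1(\mathbb R)$ have bounded derivative, or let $\Phi(t)=t_+$ with $\Phi'=1_{(0,\infty)}$. For $u,v\in\mathcal F$ we have $\Phi(u)\in\mathcal F$ and
$$\Gamma^{(c)}(\Phi(u),v)=\Phi'(u)\,\Gamma^{(c)}(u,v).$$
These are the usual chain rule and truncation property ([FOT, Theorem 3.2.2], [S, §4.1]). Write
$$\Phi[a,b]=\int_0^1\Phi'(\tau a+(1-\tau)b)\,d\tau .$$
Then $\Phi[a,a]=\Phi'(a)$ and $\Phi(a)-\Phi(b)=\Phi[a,b]\,(a-b)$. Hence, both on and off the diagonal,
$$\mu_{\Phi(u),v}=\Phi[u(x),u(y)]\;\mu_{u,v}.\tag{1}$$

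**Intrinsic metrics.** A continuous finite pseudometric $\rho$ is *intrinsic* if there are Radon measures with $m^{(c)}+m^{(j)}\le m$ and the following property. For every nonempty measurable $A$, the function $\rho_A=\inf_{y\in A}\rho(\cdot,y)$ lies in $\mathcal F$, and the local and jump parts of $\Gamma(\rho_A)$ are at most $m^{(c)}$ and $m^{(j)}$, respectively. We use only that $\rho_o=\rho(\cdot,o)$ satisfies
$$\rho_o\in\mathcal F\cap C(X),\qquad \Gamma(\rho_o)\le m.\tag{2}$$
The *jump size* is the least $s\in[0,\infty]$ such that $\rho(x,y)\le s$ for $J$-almost all $(x,y)$.

**Irreducibility.** Let $(T_t)$ be the semigroup of $\mathcal E$. It is self-adjoint on $L^2$, positivity preserving, and contractive on every $L^p$. The form is *irreducible* if the subspace $L^2(A)$ is invariant under all $T_t$ only when $m(A)=0$ or $m(X\setminus A)=0$.

Finally, a *cut-off* is a function $\eta\in D(\mathcal E)\cap C_c(X)$ with $0\le\eta\le1$.

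## 3. Proof of Theorem A

**Lemma 1.** *Let $f\ge0$ be subharmonic, let $1<p<\infty$, and let $\eta$ be a cut-off. Put $\psi=(\eta-f^{1-p})_+$, with $\psi=0$ where $f=0$. Then $\psi\in D(\mathcal E)$ and*
$$\mathcal E(\psi)\le2\int f^p\,d\Gamma(\eta).$$

*Proof.* Let
$$\Phi(a)=(p-1)\int_a^\infty\frac{dt}{(1\vee t)^p},\qquad u=\Phi(f),\qquad v=\eta-u.$$
The function $\Phi$ is $C^1$ with bounded derivative. It equals $a^{1-p}$ for $a\ge1$ and exceeds $1$ for $a<1$. Thus $\psi=v_+\in\mathcal F$. Since $0\le\psi\le\eta$, the function $\psi$ has compact support and lies in $D(\mathcal E)$.

Define
$$\theta(x,y)=(\,\cdot\,)_+[v(x),v(y)]\in[0,1],\qquad w(x,y)=-\frac{p-1}{\Phi[f(x),f(y)]}.$$
Then $w$ is the harmonic mean of $(1\vee t)^p$ over $t$ between $f(x)$ and $f(y)$, so
$$1\le w\le (1\vee f(x)\vee f(y))^p .$$
If $\theta(x,y)>0$, then $v>0$ at $x$ or at $y$. That point lies in $\operatorname{supp}\eta$, and $f>1$ there. Therefore
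$$\theta^2\le\theta w\le f(x)^p+f(y)^p.\tag{3}$$

By the chain rule (1),
$$\theta w\,\mu_{u,v}=-(p-1)\,\theta\,\mu_{f,v}=-(p-1)\,\mu_{f,\psi}.$$
This is a finite signed measure. Its total mass is nonnegative because $f$ is subharmonic. Now multiply
$$\mu_\eta=\mu_v+2\mu_{u,v}+\mu_u$$
by $\theta w$ and integrate. The last two terms contribute nonnegative amounts, so $\int\theta w\,d\mu_v\le\int\theta w\,d\mu_\eta$. By (1), (3) and the symmetry of $\mu_\eta$,
$$\mathcal E(\psi)=\int\theta^2\,d\mu_v\le\int\theta w\,d\mu_v\le\int\theta w\,d\mu_\eta\le2\int f^p\,d\Gamma(\eta).\qquad\square$$

The next lemma is a standard consequence of irreducibility. We include its proof.

**Lemma 2.** *Let $\mathcal E$ be irreducible. If $\psi_n\in D(\mathcal E)$, $\mathcal E(\psi_n)\to0$ and $\psi_n\to g$ a.e., where $0\le g<\infty$, then $g$ is constant.*

*Proof.* Fix $c,k,t>0$ and $\xi\in L^1\cap L^2$. Let $C(a)=1\wedge k(a-c)_+$. By the spectral theorem and the Markov property,
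$$\|C(\psi_n)-T_tC(\psi_n)\|_2^2\le t\,\mathcal E(C(\psi_n))\le tk^2\,\mathcal E(\psi_n)\to0.$$
Pair with $\xi$ and move $T_t$ onto $\xi$. Since $\xi-T_t\xi\in L^1$, dominated convergence gives
$$\int C(g)\,(\xi-T_t\xi)\,dm=0.\tag{4}$$
Letting $k\to\infty$ yields $\int_{\{g>c\}}(\xi-T_t\xi)\,dm=0$. So if $\xi\ge0$ vanishes on $\{g>c\}$, then so does $T_t\xi\ge0$. By linearity and density, $L^2(\{g\le c\})$ is invariant. Hence, for every $c>0$, either $g\le c$ a.e. or $g>c$ a.e., and $g$ is constant. $\square$

**Proposition 3.** *Let $\mathcal E$ be irreducible, let $1<p<\infty$, and let $f\ge0$ be subharmonic. Suppose there are cut-offs $\eta_n\to1$ pointwise with $\int f^p\,d\Gamma(\eta_n)\to0$. Then $f$ is constant.*

*Proof.* By Lemmas 1 and 2, the function $(1-f^{1-p})_+=1-(f\vee1)^{1-p}$ is constant. So $f\vee1$ is constant. The hypotheses also hold for $f/\varepsilon$, so $f\vee\varepsilon$ is constant for every $\varepsilon>0$. $\square$

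It remains to choose the cut-offs.

**Proof of Theorem A(i).** Take $\eta_n=(1-\rho_o/n)_+$. These are cut-offs because balls are precompact, and $\eta_n\to1$. By (1) and (2),
$$\int f^p\,d\Gamma(\eta_n)\le n^{-2}\|f\|_p^p\to0 .$$
Proposition 3 applies. $\square$

**Proof of Theorem A(ii).** We may assume that $f$ is not a.e. zero. The hypothesis forces $V(r)<\infty$ for all $r$. Choose $a$ larger than the jump size with $V(a)>0$, and put $W(t)=V(t+a)$. Then
$$\int_0^\infty\frac{t\,dt}{W(t)}\ge\frac12\int_{2a}^\infty\frac{r\,dr}{V(r)}=\infty .$$
Define
$$h_n(r)=\int_0^n\frac{(t-r)_+}{W(t)}\,dt\quad(r\in\mathbb R),\qquad \eta_n=\frac{h_n(\rho_o)}{h_n(0)}.\tag{5}$$
The function $h_n$ is $C^1$, nonincreasing, and zero on $[n,\infty)$. Moreover,
$$|h_n'(r)|=\int_0^n 1_{\{r\le t\}}\,\frac{dt}{W(t)}$$
is bounded and nonincreasing. So $\eta_n$ is a cut-off.

We have $h_n(0)\to\infty$. The value $\eta_n(x)$ is the average of $(1-\rho_o(x)/t)_+$ over $t\in(0,n)$ with respect to $t\,dt/W(t)$. This measure is finite on bounded intervals and has infinite total mass, and the integrand tends to $1$ as $t\to\infty$. Hence $\eta_n(x)\to1$.

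For $\mu_{\rho_o}$-almost all $(x,y)$ we have $\rho_o(y)\ge\rho_o(x)-a$, and therefore
$$\big|h_n[\rho_o(x),\rho_o(y)]\big|\le|h_n'(\rho_o(x)-a)|=\int_0^n1_{B_{t+a}}(x)\,\frac{dt}{W(t)}.$$
By (1) and (2), $\Gamma(h_n(\rho_o))\le h_n'(\rho_o-a)^2\,m$. Tonelli's theorem gives
$$\int f^p\,h_n'(\rho_o-a)^2\,dm=\int_0^n\!\!\int_0^n\frac{W(t\wedge\tau)}{W(t)W(\tau)}\,d\tau\,dt=2\int_0^n\frac{t\,dt}{W(t)}=2h_n(0).\tag{6}$$
Thus $\int f^p\,d\Gamma(\eta_n)\le2/h_n(0)\to0$, and Proposition 3 applies. $\square$

## 4. Complements

### 4.1 The volume test for recurrence

The following is [HKLS, Theorem 1.4] without its assumptions of irreducibility and finite jump size. For related recurrence tests, see [MUW].

**Theorem B.** *Let $\mathcal E$ be a regular Dirichlet form without killing that has an intrinsic metric with precompact balls. If $\int_{r_0}^\infty r\,dr/m(B_r)=\infty$ for some $r_0>0$, then $\mathcal E$ is recurrent.*

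*Proof.* We have $0<m(B_r)<\infty$ for all $r>0$, so the integral diverges for every $r_0>0$. Use the cut-offs (5) with $f=1$ and $a=1$. Neither the convergence $\eta_n\to1$ nor the identity (6) used the jump size. Since $|h_n'|$ is nonincreasing,
$$h_n[\rho_o(x),\rho_o(y)]^2\le h_n'(\rho_o(x)-1)^2+h_n'(\rho_o(y)-1)^2$$
for all $x,y$. By (1), symmetry, (2) and (6), we get $\mathcal E(\eta_n)\le4/h_n(0)\to0$. The existence of $\eta_n\in D(\mathcal E)$ with $\eta_n\to1$ a.e. and $\mathcal E(\eta_n)\to0$ is equivalent to recurrence [FOT, Theorem 1.6.3]. $\square$

### 4.2 Harmonic functions of the $L^p$ generator

The following is [HKLS, Theorem 1.1], with $p=1$ included. Its proof needs no ergodic theorem.

**Theorem C.** *Let $\mathcal E$ be an irreducible Dirichlet form on a $\sigma$-finite measure space, and let $L_p$ be its generator on $L^p$, where $1\le p<\infty$. If $f\in D(L_p)$ and $L_pf=0$, then $f$ is constant. In particular, $f=0$ or $m(X)<\infty$.*

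*Proof.* Since $L_pf=0$, we have $T_tf=f$. For $c>0$, the Markov property gives
$$f=T_t(f-c)_++T_t(f\wedge c)\le T_t(f-c)_++c.$$
Hence $0\le(f-c)_+\le T_t(f-c)_+$. Equality holds in the second inequality because $T_t$ is a contraction on $L^p$. So $T_t$ fixes
$$C(f)=k(f-c)_+-k(f-c-1/k)_+\in L^1\cap L^\infty .$$
Thus (4) holds with $g=f$. The argument after (4), which does not use regularity, shows that $f_+$ is constant. The same applies to $-f$. $\square$

### 4.3 Karp's theorem fails for infinite jump size

Fix $p\in(1,\infty)$. On $X=\{0,1,2,\dots\}$ put
$$m(\{n\})=2^n,\qquad f(0)=1,\qquad f(n+1)=f(n)+f(n)^p .$$
Let $\mathcal E$ be the closure of the form
$$\mathcal E(u)=\sum_{n\ge0}f(n)^{-p}\,(u(n+1)-u(n))^2$$
on finitely supported functions. It is a regular irreducible Dirichlet form without killing, and every function on $X$ lies in $\mathcal F$. The nonconstant function $f$ is subharmonic, because for finitely supported $\varphi\ge0$,
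$$\int d\mu_{f,\varphi}=\sum_{n\ge0}(\varphi(n+1)-\varphi(n))=-\varphi(0)\le0 .$$

Let $\ell_n=(2^nf(n)^p)^{1/2}$ and $r_n=\sum_{j<n}\ell_j$. Put $\rho(j,n)=|r_j-r_n|$ and $o=0$. All balls are finite. Every $u$ that is $1$-Lipschitz for $\rho$ satisfies
$$\Gamma(u)(\{n\})\le\tfrac12(2^n+2^{n-1})\le m(\{n\}),$$
so $\rho$ is intrinsic.

For $r_n\le r<r_{n+1}$ we have $V(r)\le2^{n+1}f(n)^p=2\ell_n^2$. Therefore, for every $n$,
$$\int_{r_n}^{r_{n+1}}\frac{r\,dr}{V(r)}\ge\frac{\ell_n^2/2}{2\ell_n^2}=\frac14 .$$
So all hypotheses of Theorem A(ii) hold except finite jump size, and the conclusion fails.
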